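\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\STop}{\mathrm{STop}}
\newcommand{\Kdim}{\operatorname{Kdim}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\usepackage{hyperref}

\title{Tautological rings of stabilised connected sums}
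\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For arbitrary closed smooth or topological $d$-manifolds $N$ and $M$ we show that adding their tautological classes defines a homomorphism out of the tautological ring of $N \# M \# S^{2a} \times S^{d-2a}$. As an application, the tautological ring of $\#^g S^2 \times S^2$ has Krull dimension $2g+2$.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

\subsection{Tautological rings}

Homology and cohomology have rational coefficients. We work either with smooth $d$-manifolds, and put $G=\SO(d)$, or with topological $d$-manifolds, and put $G=\STop(d)$. For a closed connected oriented manifold $N$ let $\Aut^+(N)$ be its group of orientation-preserving diffeomorphisms or homeomorphisms respectively, and $\Aut^+(N,\star)$ the stabiliser of a point.

An oriented $N$-bundle $\pi\colon E \to B$ has a vertical tangent bundle $T_\pi$ with structure group $G$, so each $c \in H^*(BG)$ gives a class
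$$\kappa_c(\pi) = \int_\pi c(T_\pi) \in H^{|c|-d}(B).$$
The universal such classes generate the \emph{tautological ring} $R^*(N) \subset H^*(B\Aut^+(N))$. A bundle with a section also has the classes $c(V)$, where $V$ is the restriction of $T_\pi$ to the section. We denote their universal versions by $c$. Together with the $\kappa_c$ they generate the ring $R^*(N,\star) \subset H^*(B\Aut^+(N,\star))$.

\vspace{1ex}

\noindent\textbf{Context.} For a smooth manifold $N$ of dimension $2(a+b)$, Randal-Williams \cite[Theorem 1.1]{RWStab} constructed a surjective ring homomorphism
\begin{equation}\label{eq:RW}
R^*(N \# S^{2a} \times S^{2b},\star) \lra R^*(N,\star)
\end{equation}
with $\kappa_{p_I} \mapsto \kappa_{p_I}$, $\kappa_{ep_I} \mapsto \kappa_{ep_I}+2p_I$ and $c \mapsto c$, where $p_I$ is a monomial in the Pontrjagin classes. His method needs a torus action of rank $d/2$ on the new summand, and he points out that it depends on smoothness. He deduced that for $W_g^{4k} = \#^g S^{2k}\times S^{2k}$ the Krull dimension of $R^*(W_g^{4k})$ is non-decreasing in $g$. It is therefore at least $2k$, and at least $3$ if $k=1$ and $g \geq 1$. For $S^2 \times S^2$ it was known to be $3$ or $4$ \cite[Theorem E]{RWPhen}. Other calculations of tautological rings may be found in \cite{GGRW, Baraglia, Prigge}.

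\subsection{Main result}

Our theorem allows two arbitrary summands, with no group action, and holds in both categories.

\begin{theorem}\label{thm:Main}
Let $N$ and $M$ be closed connected oriented $d$-manifolds, both smooth or both topological, and let $1 \leq a \leq d/4$. Let $\pi_N$ and $\pi_M$ be oriented bundles over a connected CW complex $B$, with fibres $N$ and $M$, and with sections along which the vertical tangent bundles are $V_N$ and $V_M$. If $p_i(V_N)=p_i(V_M) \in H^{4i}(B)$ for all $i \leq a/2$, then there is a ring homomorphism
\begin{align*}
R^*(N \# M \# S^{2a} \times S^{d-2a},\star) &\lra H^*(B)\\
\kappa_c &\longmapsto \kappa_c(\pi_N)+\kappa_c(\pi_M)\\
c &\longmapsto c(V_N).
\end{align*}
\end{theorem}

Already the case $M=S^d$ strengthens \eqref{eq:RW} in two ways.

\begin{corollary}\label{cor:Stab}
Let $1 \leq a \leq b$, $n=a+b$ and $s=\lfloor a/2 \rfloor$, and let $N$ have dimension $2n$.
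\begin{enumerate}[(i)]
\item Suppose $N$ is smooth. Let $t_i$ be an indeterminate of degree $4i$ for $s<i\leq n$, and put $t_i=p_i$ for $i \leq s$. There is a ring homomorphism
\begin{align*}
R^*(N \# S^{2a} \times S^{2b},\star) &\lra R^*(N,\star)[t_{s+1},\ldots,t_n]\\
\kappa_{p_I} &\longmapsto \kappa_{p_I}\\
\kappa_{ep_I} &\longmapsto \kappa_{ep_I}+2t_I\\
c &\longmapsto c.
\end{align*}
Setting every $t_i$ equal to $p_i$ gives \eqref{eq:RW}.
\item Suppose $N$ is topological. There is a surjective ring homomorphism \eqref{eq:RW} between the topological tautological rings with $c \mapsto c$, sending $\kappa_{e^jp_I}$ to $\kappa_{e^jp_I}$ for $j$ even and to $\kappa_{e^jp_I}+2e^{j-1}p_I$ for $j$ odd.
\end{enumerate}
\end{corollary}

The indeterminates force the ring to grow with every stabilisation. For a commutative $\bQ$-algebra $R$ let $\trdeg R$ be the supremum of the sizes of its finite algebraically independent subsets. This is the Krull dimension when $R$ is finitely generated.

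\begin{theorem}\label{thm:Kdim}
In the smooth category, with notation as in Corollary \ref{cor:Stab}:
\begin{enumerate}[(i)]
\item $\trdeg R^*(N \# S^{2a}\times S^{2b},\star) \geq \trdeg R^*(N,\star)+n-s$ for every $N$, and in particular $\Kdim R^*(W_g^{4k}) \geq 2k+g\lceil 3k/2 \rceil$;
\item $\Kdim R^*(\#^g S^2\times S^2)=2g+2$ for all $g \geq 0$;
\item $\Kdim R^*(S^{2a}\times S^{2b})=2(a+b)-\lfloor a/2 \rfloor$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:Sharp}\
\begin{enumerate}[(i)]
\item The hypothesis on Pontrjagin classes in Theorem \ref{thm:Main} cannot be weakened. In an $S^{2a}\times S^{2b}$-bundle the class $p_i(T_\pi)$ with $i \leq s$ vanishes on the $(2a-1)$-connected fibre, so is pulled back from the base. Hence $\kappa_{ep_i}=4p_i$ in $R^*(S^{2a}\times S^{2b},\star)$. For $N=M=S^{2n}$ the formula in the theorem turns this into $2p_i(V_N)+2p_i(V_M)=4p_i(V_N)$. Similarly, none of $t_1,\ldots,t_s$ can be made an indeterminate.
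\item By Theorem \ref{thm:Kdim} (iii) the increment $n-s$ is attained at $N=S^{2n}$, so it is optimal for all $a$ and $b$. We do not determine $\Kdim R^*(W_g^{4k})$ when $g$ and $k$ are both at least $2$.
\end{enumerate}
\end{remark}

A parametrised connected sum at the sections would need $V_N$ and $V_M$ to be isomorphic. We glue instead along embedded copies of the sphere bundle of an auxiliary vector bundle $U$ of rank $2a$. There are obstructions to finding such embeddings, but we show that they do not matter once the Euler class of $U$ is inverted. The model for this phenomenon is Goodwillie's calculation of the localised equivariant homology of free loop spaces \cite{Goodwillie}, and our tool is a truncated simplicial resolution of a discriminant, in the style of Vassiliev \cite{Vassiliev}. Section \ref{sec:General} proves Theorem \ref{thm:Main}, Section \ref{sec:Stab} proves Corollary \ref{cor:Stab}, and Section \ref{sec:Kdim} proves Theorem \ref{thm:Kdim}.

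\begin{example}
For $a=1$ there is no hypothesis, so we may take $B$ to be the product $B\Aut^+(N,\star)\times B\Aut^+(M,\star)$. For all $N$ and $M$ of dimension $d \geq 4$ we obtain a ring homomorphism
$$R^*(N \# M \# S^2\times S^{d-2},\star) \lra R^*(N,\star)\otimes R^*(M,\star)$$
with $\kappa_c \mapsto \kappa_c\otimes 1+1\otimes\kappa_c$.
\end{example}

\begin{example}
Let $N$ be any topological manifold of even dimension $d \geq 6$. Over $B\STop(d)$ take the trivial $N$-bundle and the fibrewise one-point compactification of the universal $\bR^d$-bundle. Then $\kappa_{ep_i} \mapsto 2p_i$ by Lemma \ref{lem:Sphere} below, and the $p_i$ are algebraically independent by \cite[Theorem 1.1]{GRW}. So $\kappa_{ep_1},\kappa_{ep_2},\ldots$ are algebraically independent in the topological ring $R^*(N \# S^2\times S^{d-2})$.
\end{example}

\section{The general construction}\label{sec:General}

Put $q=2a-1$ and $r=d-q$, so that $d \geq 2q+2$. Throughout this section $Y$ is a closed oriented smooth manifold of dimension $m$, and $U \to Y$ is an oriented orthogonal vector bundle of rank $2a$ with Euler class $u$. A subscript $y$ denotes the fibre over $y \in Y$. The dimension of a subset of $Y$ is its covering dimension, and a set of negative dimension is empty.

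\subsection{Parametrised sum along a sphere}

Let $P=S(U)\times\bR^r$, containing $S(U)=S(U)\times 0$. We orient its fibres using the open embedding
$$\iota\colon P \lra U\oplus\bR^{r-1}, \qquad (x,t,v)\longmapsto(\exp(t)x,v),$$
which misses the zero section. Let $V \to Y$ be an $\bR^d$-bundle with structure group $G$. As $G$ is connected, $V_y$ is identified with $U_y\oplus\bR^{r-1}$ up to isotopy. Call a fibrewise embedding $P \to V\setminus 0$ \emph{unknotted} if on each fibre it is isotopic to $\iota$. Call a fibrewise immersion $P \to V \setminus 0$ \emph{admissible} if on each fibre it is regularly homotopic to $\iota$. In the topological category an immersion here means a local homeomorphism.

An immersion which is injective on $S(U)$ is injective on a neighbourhood of it, so becomes an embedding after shrinking $\bR^r$. We shall do this without comment. The following takes the place of \cite[Corollary 2.5]{RWStab}.

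\begin{proposition}\label{prop:Glue}
Let $\pi_N\colon E_N \to Y$ and $\pi_M\colon E_M \to Y$ be oriented $N$- and $M$-bundles with sections, and suppose that $P$ has unknotted embeddings in both $V_N\setminus 0$ and $V_M\setminus 0$. Then there is an oriented bundle $\pi\colon E \to Y$ with fibre $N \# M \# S^{2a}\times S^{d-2a}$, having a section with vertical tangent bundle $V_N$, such that $\kappa_c(\pi)=\kappa_c(\pi_N)+\kappa_c(\pi_M)$ for all $c \in H^*(BG)$.
\end{proposition}
\begin{proof}
Identify $V_N$ and $V_M$ with neighbourhoods of the sections, using \cite{Kister} in the topological case. Remove the interior of $S(U)\times D^r$ from $E_N$ and from $E_M$. By isotopy extension what remains are two bundles with collared boundary $S(U)\times S^{r-1}$. Glue them by the identity of $S(U)$ times a reflection of $S^{r-1}$ to obtain $E$. The section of $E_N$ is not disturbed.

The exterior of $\iota(S^q\times D^r)$ in $S^d$ is $D^{2a}\times S^{r-1}$, with the standard parametrisation of its boundary, and two copies of this glue to $S^{2a}\times S^{r-1}$. Writing $N=N \# S^d$ and $M=M \# S^d$ identifies the fibre of $E$.

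The two removed pieces glue in the same way to $T=S(U)\times S^r$. Each of $E$, $T$, $E_N$, $E_M$ is a union of two of our four pieces along the same bicollar. Classify the vertical tangent bundle on the bicollar, and extend this map over each piece. Then
$$[E]+[T]=[E_N]+[E_M] \in H_*(Y\times BG),$$
so it remains to see that the $\kappa$-classes of $T$ vanish. Its vertical tangent bundle is a vector bundle which has a summand of odd rank $q$ and is stably the pullback of $U$. Its rational characteristic classes are therefore all pulled back from $Y$, and have zero fibre integral.
\end{proof}

\subsection{Thin sets}

\begin{definition}
Let $Z \subset S(U)$ be compact and let $g$ be a continuous map over $Y$ from $Z$ to a metrisable space over $Y$. Say that $(Z,g)$ is \emph{thin} if for each $l \geq 1$ the two sets
$$\{y \mid |g(Z_y)| \geq l\}, \qquad \{y \mid |S|-|g(S)| \geq l \text{ for some finite } S \subset Z_y\}$$
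have dimension at most $m-2l$.
\end{definition}

\begin{proposition}\label{prop:Thin}
Let $(Z,g)$ be thin and let $\Delta \subset Y$ be the image of $Z$. If $k \geq 2$ and $m \leq 6ak+k$, then $u^{3k}\cap[Y]$ lies in the image of $H_*(Y\setminus\Delta) \to H_*(Y)$.
\end{proposition}

The proof uses sheaf cohomology, and the following version of a standard vanishing theorem.

\begin{lemma}\label{lem:Sheaf}
Let $\mathcal{F}$ be a sheaf on a compact metric space $C$ whose stalks vanish outside a subset $A$, not necessarily closed, of dimension at most $\delta$. Then $H^i(C;\mathcal{F})=0$ for $i>\delta$.
\end{lemma}
\begin{proof}
We use induction on $\delta$, the case $\delta<0$ being trivial. Suppose $\zeta \in H^i(C;\mathcal{F})$ is non-zero, with $i>\delta \geq 0$. By continuity of cohomology and Zorn's lemma we may shrink $C$ until $\zeta$ is non-zero on $C$ but zero on every proper closed subset. As $i>0$, the space $C$ is not a point. By the separation theorem \cite[\S III.5]{HW} it is a union of proper closed subsets $C_1$ and $C_2$ with $\dim(C_1\cap C_2\cap A) \leq \delta-1$. Then $H^{i-1}(C_1\cap C_2;\mathcal{F})=0$, and the Mayer--Vietoris sequence gives the contradiction $\zeta=0$.
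\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Thin}]
By Poincar\'e--Lefschetz duality we must show that $u^{3k}$ vanishes in the sheaf cohomology $H^{6ak}(\Delta)$. Taking $l$ large in the definition shows that every $Z_y$ is finite. Let $\tilde\Delta$ be the space of probability measures on $Z$ whose support $S$ lies in a single fibre and satisfies
$$|S| \leq 3k \quad\text{and}\quad |g(S)| \leq k.$$
These conditions are closed in the weak topology, so $\tilde\Delta$ is compact and metrisable. Let $\varpi\colon\tilde\Delta \to \Delta$ be the projection.

We first show that $u^{3k}$ vanishes on $\tilde\Delta$. Filter $\tilde\Delta$ by the closed sets $\{|S| \leq i\}$, with strata $T_i=\{|S|=i\}$ for $1 \leq i \leq 3k$. The choice of a point of $S$ defines an $i$-sheeted covering of $T_i$, over which $U$ has a nowhere zero section. By the transfer $u$ vanishes on $T_i$, so it annihilates $H^*_c(T_i)$. The long exact sequences of the filtration now show that $u^{3k}$ annihilates $H^*(\tilde\Delta)$.

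It remains to show that $\varpi^*$ is injective in degree $6ak$. Let $K_y$ be the simplicial complex of non-empty subsets $S \subset Z_y$ with $|g(S)| \leq k$, so that $\varpi^{-1}(y)$ is the $(3k-1)$-skeleton of $K_y$. The map $g$ induces a homotopy equivalence from $K_y$ to the $(k-1)$-skeleton of the simplex on $g(Z_y)$: a section of $Z_y \to g(Z_y)$ gives an inverse, up to straight-line homotopy. So $\varpi^{-1}(y)$ is connected, and its reduced cohomology lies in degrees $k-1$ and $3k-1$. In degree $k-1$ it vanishes unless $|g(Z_y)| \geq k+1$. In degree $3k-1$ it vanishes unless $K_y$ has a simplex $S$ with $3k+1$ vertices, and then $|S|-|g(S)| \geq 2k+1$.

Thus $\varpi_*\bQ=\bQ$, and the only other non-zero direct images are $R^{k-1}\varpi_*\bQ$ and $R^{3k-1}\varpi_*\bQ$. Their stalks vanish outside sets of dimension at most $m-2k-2$ and $m-4k-2$ respectively. In the Leray spectral sequence the differentials into $H^{6ak}(\Delta)$ come from
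$$H^{6ak-k}(\Delta;R^{k-1}\varpi_*\bQ) \quad\text{and}\quad H^{6ak-3k}(\Delta;R^{3k-1}\varpi_*\bQ).$$
Since $m \leq 6ak+k$, both groups vanish by Lemma \ref{lem:Sheaf}.
\end{proof}

\subsection{General position}

For a map $g$ defined on $S(U)$, let $\Delta_l(g)$ be the set of $y \in Y$ such that $|S|-|g(S)| \geq l$ for some finite $S \subset S(U_y)$.

\begin{proposition}\label{prop:GP}
Let $f\colon P \to V\setminus 0$ be a fibrewise immersion. There is an automorphism $h$ of $P$ over $Y$, fibrewise isotopic to the identity, such that $g=fh\vert_{S(U)}$ satisfies $\dim\Delta_l(g) \leq m-2l$ for all $l \geq 1$.
\end{proposition}

\begin{proof}[Proof in the smooth category]
Here fibrewise immersions are taken to be smooth on the total space. We use $h(x,v)=(x,v+\sigma(x))$ for a smooth map $\sigma\colon S(U) \to \bR^r$. If $y \in \Delta_l(g)$ then for some $k \leq l$ there are $l+k$ distinct points of $S(U_y)$, divided into $k$ blocks on each of which $g$ is constant. As $f$ is a local diffeomorphism, the tuples in $P^{l+k}$ which lie in a single fibre and have these coincidences under $f$ form a submanifold of dimension $m+kd$. By multijet transversality, for generic $\sigma$ the corresponding tuples of distinct points of $S(U)$ form a manifold of dimension
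$$m+kd-(l+k)r=m+kq-lr \leq m-l(d-2q) \leq m-2l.$$
Smooth maps do not raise Hausdorff dimension, which bounds covering dimension \cite[Chapter VII]{HW}.
\end{proof}

Continuous maps can raise dimension, so the topological case needs another argument. It uses the following two theorems, both valid when $d=4$.
\begin{itemize}
\item[(BK)] \cite[Theorem 5.5]{BK} Let $A \subset \bR^d$ be a compact polyhedron of dimension at most $q$, where $d \geq 2q+2$. Any PL embedding of $A$ close enough to the inclusion is obtained from it by a small PL ambient isotopy supported near $A$.
\item[(EK)] \cite[Theorem 5.1]{EK} Let $A \subset \bR^d$ be compact. To each embedding $\theta$ of a fixed neighbourhood of $A$ in $\bR^d$, close enough to the inclusion, one can continuously assign an isotopy of $\bR^d$ from the identity to a homeomorphism agreeing with $\theta$ on $A$. These isotopies are supported in a fixed compact set, and the inclusion is assigned the constant isotopy.
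\end{itemize}

\begin{lemma}\label{lem:Graph}
Let $A \subset \bR^d$ be a compact polyhedron of dimension at most $q$, and let $\tau_y\colon\bR^d \to \bR^d$ be a family of topological embeddings parametrised by a finite graph $\Gamma$. There is a family $\alpha_y$, $y \in \Gamma$, of homeomorphisms of $\bR^d$, arbitrarily close to the identity, with $\tau_y\alpha_y(A)\cap\bR^q=\varnothing$ for all $y$.
\end{lemma}
\begin{proof}
We begin with an observation. Let $\tau\colon O \to O'$ be a homeomorphism between open subsets of $\bR^d$, let $A' \subset O$ be a compact polyhedron of dimension at most $q$, and let $C \subset O'$ be a closed polyhedron of dimension at most $q+1$. Then an arbitrarily small compactly supported PL isotopy of $O$ moves $A'$ off $\tau^{-1}(C)$. Indeed, as $2q+1<d$ we may approximate $\tau\vert_{A'}$ by a map missing $C$. Compose this with $\tau^{-1}$, approximate the result by a PL embedding, and apply (BK).

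With $C=\bR^q\cap\tau_y(\bR^d)$ this solves the problem for a single $y$, and the same solution works for nearby $y$. After subdividing $\Gamma$ we therefore have one solution on each closed edge. It suffices to join two of these, $\alpha^0$ and $\alpha^1$, at a common vertex $y$ by a path of small solutions for $\tau=\tau_y$. Such a path also consists of solutions for all nearby parameters, so can be inserted at the end of an edge.

Join $\alpha^0$ to $\alpha^1$ by a small PL isotopy $\alpha^t$, passing through the identity. The track $C=\bigcup_t\alpha^t(A)$ is a compact polyhedron of dimension at most $q+1$. Apply the observation to $\tau^{-1}$ and a compact polyhedral neighbourhood of $\tau(C)\cap\bR^q$ in $\tau(\bR^d)\cap\bR^q$. This gives an arbitrarily small compactly supported isotopy $\phi_t$ of $\tau(\bR^d)$ with $\phi_1(\bR^q)\cap\tau(C)=\varnothing$. Put $\psi_t=\tau^{-1}\phi_t^{-1}\tau$. If $\phi_t$ is small enough then the three paths $\psi_t\alpha^0$, $\psi_1\alpha^t$ and $\psi_{1-t}\alpha^1$ consist of small solutions, and together they join $\alpha^0$ to $\alpha^1$.
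\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:GP} in the topological category]
Let $\mathcal{H}$ be the group of isotopies $(h_t)$ of $P$ over $Y$ which start at the identity and are supported in $S(U)\times D^r$. It is completely metrisable, so is a Baire space. We write $h=h_1$.

Fix a finite atlas of $Y$ by charts $\bR^m$ over which $U$ is trivialised. Fix also a countable family of charts $\bR^d \subset S^q\times\mathrm{int}(D^r)$, each meeting $S^q$ in $\bR^q$, which contains a neighbourhood basis of every point of $S^q$. There are countably many choices of the following data: an integer $l \geq 1$; a compact box $L$ of dimension at most $2l-1$ in a chart of $Y$, parallel to the axes and with rational vertices; charts $O_1,\ldots,O_l,O'_1,\ldots,O'_l$ from our family, with the $O_i$ disjoint from each other and from all the $O'_j$; and compact rational cubes $A_i \subset \bR^q \subset O_i$.

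For each choice let $\mathcal{U} \subset \mathcal{H}$ be the open set where, for all $y \in L$ and all $i$, the map $(fh)_y$ is injective on $\overline{O_i}$ and on $\overline{O'_i}$ and sends $\overline{O_i}$ into the image of $O'_i$. On $\mathcal{U}$ there are transition embeddings
$$\tau_{i,y}=((fh)_y\vert_{O'_i})^{-1}\circ(fh)_y\colon O_i \lra O'_i.$$
Let $\mathcal{B} \subset \mathcal{U}$ be the relatively closed set where, for some $y \in L$, all of the sets $\tau_{i,y}(A_i)$ meet $\bR^q \subset O'_i$.

If $y \in \Delta_l(g)$, there are distinct points $x_1,\ldots,x_l \in S(U_y)$ and points $x'_1,\ldots,x'_l$ outside $\{x_1,\ldots,x_l\}$ with $g(x_i)=g(x'_i)$. If $y$ also has at most $2l-1$ irrational coordinates in some chart, it follows that our isotopy lies in one of the sets $\mathcal{B}$. The points of $\bR^m$ with at least $2l$ irrational coordinates form a set of dimension at most $m-2l$ \cite[Chapter III]{HW}. By Baire's theorem it is therefore enough to show that each $\mathcal{B}$ has empty interior. Replacing $f$ by $fh$, we may suppose that the constant isotopy lies in $\mathcal{U}$, and must find arbitrarily small isotopies outside $\mathcal{B}$.

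Triangulate $L$ finely. For $1 \leq i \leq l$ let $\Gamma_i$ be the graph in the barycentric subdivision spanned by the barycentres of the simplices of dimensions $2i-2$ and $2i-1$. Then $L$ is a subcomplex of the join $\Gamma_1*\cdots*\Gamma_l$. Let $L_i \subset L$ be the polyhedron where the $i$th join coordinate is at least $1/l$. The $L_i$ cover $L$, and the projections $\rho_i\colon L_i \to \Gamma_i$ move points by at most the mesh.

Apply Lemma \ref{lem:Graph} to $A_i$ and the family $\tau_{i,y}$ over $\Gamma_i$, obtaining homeomorphisms $\alpha_{i,y}$. If these and the mesh are small enough, then for $y \in L_i$ the embedding
$$\theta_{i,y}=\tau_{i,y}^{-1}\circ\tau_{i,\rho_i(y)}\circ\alpha_{i,\rho_i(y)}$$
is defined on a fixed bounded neighbourhood of $A_i$ and is as close as we like to the inclusion. By construction $\tau_{i,y}\theta_{i,y}(A_i)$ misses $\bR^q$. By (EK) we get small isotopies compactly supported in $O_i$, parametrised by $L_i$, whose final maps agree with $\theta_{i,y}$ on $A_i$. Extend them over $Y$ by retracting a neighbourhood of $L_i$ onto $L_i$ and cutting off the time parameter. The product of these $l$ elements of $\mathcal{H}$ is small and is the identity on each $O'_j$. Over $L_i$ its $i$th transition map carries $A_i$ off $\bR^q$, so it does not lie in $\mathcal{B}$.
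\end{proof}

\begin{corollary}\label{cor:Unknot}
An admissible immersion which is an embedding is unknotted.
\end{corollary}
\begin{proof}
This concerns a single fibre. A regular homotopy to $\iota$ followed by its reverse is a family of immersions over $S^1$. Apply Proposition \ref{prop:GP} to it. Then $\Delta_1(g)$ is empty, so we obtain a family of embeddings. The two original embeddings have only been changed by isotopies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Main}}

Let $s=\lfloor a/2\rfloor$, and let $BG \to K$ be the Postnikov truncation which retains the homotopy groups of degrees at most $2a$. These groups are stable; in the topological case this is \cite[Essay V, \S 5]{KS} for $d \geq 5$ and \cite[\S 2.2]{Quinn} for $d=4$. So $K$ is simply connected and $(p_1,\ldots,p_s)\colon K \to K_\bQ=\prod_{i \leq s}K(\bQ,4i)$ is a rationalisation.

\begin{lemma}\label{lem:X}
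There is a map $X \to B$ and an oriented vector bundle $U \to X$ of rank $2a$ such that
\begin{enumerate}[(i)]
\item the three maps $X \to K$ given by $V_N$, $V_M$ and $U\oplus\bR^{r-1}$ are homotopic;
\item $H^*(B) \to H^*(X)$ is injective, and $u=e(U)$ is not a zero divisor in $H^*(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
All pullbacks are homotopy pullbacks. By hypothesis $V_N$ and $V_M$ define a map $B \to K\times_{K_\bQ}K$. Let $B' \to B$ be the pullback of the diagonal $K \to K\times_{K_\bQ}K$. Its fibre is the loop space of the fibre of $K \to K_\bQ$, and the latter is simply connected with torsion homotopy groups. So $H^*(B')=H^*(B)$.

Put $X=B'\times_K B\SO(2a)$. Since $s \leq a-1$, the fibre of $B\SO(2a) \to K$ has cohomology $\bQ[p_{s+1},\ldots,p_{a-1},e]$. The Leray--Hirsch theorem shows that $H^*(X)$ is a polynomial ring over $H^*(B)$ on $p_{s+1}(U),\ldots,p_{a-1}(U)$ and $u$.
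\end{proof}

\begin{proposition}\label{prop:Span}
The vector space $H_*(X)$ is spanned by the fundamental classes of maps $Y \to X$ over which $P$ has unknotted embeddings in both $V_N\setminus 0$ and $V_M\setminus 0$.
\end{proposition}
\begin{proof}
Define subspaces $F^0 \supset F^1 \supset F^2 \supset F^3$ of $H_*(X)$, each spanned by the fundamental classes of certain maps $Y \to X$. For $F^0$ we allow all maps, so $F^0=H_*(X)$ by Thom's theorem. For $F^1$ we require admissible immersions of $P$ in $V_N\setminus 0$ and $V_M\setminus 0$. For $F^2$ the first of these must be an embedding, and for $F^3$ both must be. We claim that
\begin{equation}\label{eq:Step}
u^{3k}\cap F^i_{j+6ak} \subset F^{i+1}_j \qquad\text{for } i=0,1,2 \text{ and } k=\max(j,2).
\end{equation}
Cap product with $u$ is surjective on $H_*(X)$, since its dual is injective by Lemma \ref{lem:X}. So \eqref{eq:Step} gives $F^3=H_*(X)$, and Corollary \ref{cor:Unknot} completes the proof.

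Let $Y \to X$ be a generator of $F^i$ of dimension $m=j+6ak$. By Proposition \ref{prop:Thin} and Thom's theorem, \eqref{eq:Step} follows if we find a thin pair $(Z,g)$ such that every closed oriented manifold mapping to $Y\setminus\Delta$ satisfies the condition defining $F^{i+1}$.

Suppose first that $i=0$. Fix homotopies as in Lemma \ref{lem:X} (i). For $V=V_N$ or $V_M$ consider the fibration over $Y$ whose fibre at $y$ consists of a point of $V_y\setminus 0$ and a path in $BG$ from $U_y\oplus\bR^{r-1}$ to $V_y$ lifting the given path in $K$. Its fibre is the product of $S^{d-1}$ and the homotopy fibre of $G \to \Omega K$, so is $q$-connected. Let $J \to S(U)$ be the pullback of the fibre product of these two fibrations.

The vertical tangent bundles of $P$ and $V\setminus 0$ are pulled back from $U\oplus\bR^{r-1}$ and $V$. A section of $J$ therefore gives fibrewise formal immersions of $P$ in $V_N\setminus 0$ and $V_M\setminus 0$. On each sphere $S(U_y)$ the section is homotopic to a constant one, so these formal immersions are homotopic there to the derivative of $\iota$. Now $S^q\times D^r$ has a handle decomposition without $d$-handles, so the derivative is a weak equivalence from its space of immersions to its space of formal immersions, by Smale--Hirsch theory \cite{Hirsch} or its topological version \cite{Lees}. By induction over the simplices of the base, a section of $J$ over a closed base manifold thus yields both admissible immersions.

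Smoothly triangulate the $(m+q)$-manifold $S(U)$. There is a section of $J$ over the $(q+1)$-skeleton, and hence over the complement of the dual skeleton $Z$, which is a finite union of smooth simplices of dimension at most $m-2$. Move $Z$ by a generic diffeomorphism of $S(U)$ isotopic to the identity. By multijet transversality, the $l$-tuples of distinct points of $Z$ lying in a single fibre then form finitely many manifolds of dimension at most $l(m-2)-(l-1)m=m-2l$. So $(Z,\mathrm{id})$ is thin, and $J$ has a section over the preimage of $Y\setminus\Delta$, as required.

Now suppose that $i=1$ or $2$. Apply Proposition \ref{prop:GP} to the immersion which is to become an embedding; it stays admissible. Let $g$ be its restriction to $S(U)$ and put
$$Z=\{x \in S(U) \mid g(x)=g(x') \text{ for some } x' \neq x\}.$$
This set is compact because $g$ is locally injective. Both sets in the definition of thinness lie in $\Delta_l(g)$, so $(Z,g)$ is thin. Over $Y\setminus\Delta$ the map $g$ is injective, as required.
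\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
Consider a homogeneous polynomial in the symbols $\kappa_c$ and $c$ which vanishes in $R^*(N \# M \# S^{2a}\times S^{d-2a},\star)$. Let $\xi \in H^*(B)$ be the result of substituting $\kappa_c(\pi_N)+\kappa_c(\pi_M)$ and $c(V_N)$ into it. By Proposition \ref{prop:Glue} the class $\xi$ vanishes on every $Y$ as in Proposition \ref{prop:Span}. It therefore vanishes on $X$, and so $\xi=0$ by Lemma \ref{lem:X}.
\end{proof}

\section{Proof of Corollary \ref{cor:Stab}: The case of a sphere}\label{sec:Stab}

For vector bundles the following is \cite[Lemma 2.4]{RWStab}.

\begin{lemma}\label{lem:Sphere}
Let $V$ be an oriented $\bR^{2n}$-bundle and $\pi\colon S^V \to B$ its fibrewise one-point compactification. Then $\kappa_{e^jp_I}(\pi)$ is zero for $j$ even and is $2e(V)^{j-1}p_I(V)$ for $j$ odd.
\end{lemma}
\begin{proof}
The fibrewise open cone on $S^V$ is an $\bR^{2n+1}$-bundle. Its vertical tangent bundle is pulled back from $B$ and restricts to $T_\pi\oplus\bR$ on $S^V$. So $p_i(T_\pi)$ is pulled back from $B$, and restricting to the zero section shows that it is $p_i(V)$.

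The $H^*(B)$-module $H^*(S^V)$ is free on $1$ and the Thom class $\theta$, with $\theta^2=e(V)\theta$. The class $e(T_\pi)$ has fibre integral $2$ and restricts to $e(V)$ on the zero section, so it equals $2\theta-e(V)$. Hence $e(T_\pi)^2=e(V)^2$, and the projection formula gives the result.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Stab}]
For (i) let $B=B\Diff^+(N,\star)\times_{K_\bQ}B\SO(2n)$, and let $V'$ be the vector bundle coming from the second factor. Then $p_i(V')=p_i(V_N)$ for $i \leq s$. By the Leray--Hirsch theorem $H^*(B)$ is a polynomial ring over $H^*(B\Diff^+(N,\star))$ on $p_{s+1}(V'),\ldots,p_{n-1}(V')$ and $e(V')$. It therefore contains $R^*(N,\star)[t_{s+1},\ldots,t_n]$, with $t_i=p_i(V')$. Apply Theorem \ref{thm:Main} to the universal $N$-bundle and to $S^{V'}$ with its zero section, and use Lemma \ref{lem:Sphere}.

For (ii) apply Theorem \ref{thm:Main} over $B\Aut^+(N,\star)$ to the universal $N$-bundle and $S^{V_N}$. Every $\kappa$-class of $S^{V_N}$ is a characteristic class of $V_N$, so the image of the resulting homomorphism is exactly $R^*(N,\star)$. The formulas again follow from Lemma \ref{lem:Sphere}.
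\end{proof}

\section{Proof of Theorem \ref{thm:Kdim}: Krull dimension}\label{sec:Kdim}

In this section manifolds are smooth. If $H^*(N)$ lies in even degrees then $R^*(N)$ is finitely generated and $R^*(N) \to R^*(N,\star)$ is finite \cite[Theorem A]{RWPhen}. This map is injective because $\chi(N) \neq 0$. As in \cite{RWStab}, the two rings then have the same Krull dimension, and we work with the second.

\subsection{The lower bound}

If $\trdeg R^*(N,\star)$ is infinite then the inequality in (i) follows from the surjection \eqref{eq:RW}. Otherwise choose a prime ideal of $R^*(N,\star)$ whose residue field $L$ has transcendence degree $\trdeg R^*(N,\star)$. Let $L' \subset L(t_{s+1},\ldots,t_n)$ be the subfield generated by the image of the homomorphism in Corollary \ref{cor:Stab} (i). We must show that this extension is algebraic, or equivalently that every derivation $D$ of $L(t_{s+1},\ldots,t_n)$ vanishing on $L'$ is zero.

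Fix $i>s$. The $L$-vector space $\Omega_{L/\bQ}$ is finite-dimensional, so it contains a non-trivial relation $\sum_{j \geq 1}\lambda_j\,d\kappa_{ep_i^j}=0$. Since $D(\kappa_{ep_i^j}+2t_i^j)=0$, we get
$$\Big(\sum_{j \geq 1}j\lambda_jt_i^{j-1}\Big)Dt_i=0,$$
and hence $Dt_i=0$. The $t_i$ generate the extension, so $D=0$.

The ring $R^*(S^{2n},\star)$ has dimension at least $n$, as one sees by evaluating it on $S^V \to B\SO(2n)$. Starting from $N=S^{2n}$, we obtain the rest of (i) and the lower bounds in (ii) and (iii).

\subsection{Complex points of the tautological ring}

Let $N^{2n}$ be $W_g^4$ or $S^{2a}\times S^{2b}$, with Euler characteristic $\chi$. The Krull dimension of a finitely generated $\bQ$-algebra is the largest transcendence degree of its image under a homomorphism to $\bC$. So fix a ring homomorphism $\phi\colon R^*(N,\star) \to \bC$. We constrain it using the Cayley--Hamilton and signature relations, following \cite{GGRW, RWPhen}.

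Put $\mathcal{P}=\bC[p_1,\ldots,p_{n-1},e]$ and define a linear map $\epsilon\colon\mathcal{P} \to \bC$ by $\epsilon(c)=\phi(\kappa_c)$. Let $A$ be the quotient of $\mathcal{P}$ by the ideal $\{c \mid \epsilon(c\mathcal{P})=0\}$, so that the pairing $\epsilon(cc')$ on $A$ is non-degenerate. Write $\cL_i$ for the Hirzebruch classes.

\begin{lemma}\label{lem:Points}
The algebra $A$ has dimension at most $\chi$, and $\epsilon(\cL_i)=0$ for all $i \geq 0$. Write $A=\prod_yA_y$ as a product of local algebras, with residue maps $c \mapsto c(y)$, and write $\epsilon=\sum_y\epsilon_y$ accordingly. Then $c \mapsto \phi(c)$ is one of the residue maps, and $\epsilon_y(ec)=m_yc(y)$ for positive integers $m_y$. For each $y$, either $A_y=\bC$ and $e(y) \neq 0$, or else $\dim A_y \geq 2$ and $e^2=0$ in $A_y$.
\end{lemma}
\begin{proof}
Let $B$ be the regular cover of $B\Diff^+(N,\star)$ on which the action on $H^*(N)$ becomes trivial, and let $E \to B$ be the universal bundle. The deck group is a subgroup of $\mathrm{GL}_\chi(\mathbb{Z})$, so has finite rational cohomological dimension. By the spectral sequence of the covering the kernel of $R^*(N,\star) \to H^*(B)$ is nilpotent. Thus $\phi$ respects all relations which hold over $B$. In particular $\epsilon(\cL_i)=0$, by the family signature theorem \cite{Atiyah} and the vanishing of the signature of $N$.

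The ring $H^*(N)$ is generated by classes $x$ with $x^2=0$ such that multiplication by $x$ is injective in degrees below $|x|$. So it has no non-zero derivations of negative degree, and the Serre spectral sequence of $E \to B$ collapses. Hence $H^{ev}(E)$ is free of rank $\chi$ over $H^{ev}(B)$. All minors $\det(\kappa_{c_ic'_j})$ of size $\chi+1$ therefore vanish, and $\dim A \leq \chi$.

The trace of multiplication by $c$ on $H^{ev}(E)$ is $\kappa_{ec}$ \cite[Lemma 2.3]{RWPhen}, so its characteristic polynomial has tautological coefficients. Apply $\phi$ to this polynomial and call its roots $\lambda_1,\ldots,\lambda_\chi$. Newton's identities and the Cayley--Hamilton theorem give
$$\epsilon(ec^j)=\sum_i\lambda_i^j \ \ (j \geq 0), \qquad \prod_i(c-\lambda_i)=0 \in A, \qquad \prod_i(\phi(c)-\lambda_i)=0.$$
If $c$ is nilpotent in $A$ then all the $\lambda_i$ vanish, so $\epsilon(ec)=0$ and $\phi(c)=0$. If $c$ is a non-zero idempotent in $A$ then all the $\lambda_i$ are $0$ or $1$, and not all are $0$. This proves the claims about $\phi(c)$ and $\epsilon_y(ec)$. By non-degeneracy $e$ is non-zero in $A_y$ and annihilates its maximal ideal, which gives the last claim.
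\end{proof}

Call $y$ \emph{simple} if $A_y=\bC$. The \emph{weights} of $y$ are numbers $x_1,\ldots,x_n$ such that $e(y)=\prod x_j$ and $p_i(y)$ is the $i$th elementary symmetric function of the $x_j^2$. Put
$$\ell(\lambda)=\sqrt{\lambda}\coth\sqrt{\lambda}, \qquad \cL(z)=\sum_i\cL_iz^{2i}, \qquad F_y(z)=\epsilon_y(\cL(z)).$$
Then $\sum_yF_y=0$. If $y$ is simple then $\epsilon_y(c)=m_yc(y)/e(y)$, so
\begin{equation}\label{eq:Simple}
F_y(z)=m_yz^n\prod_j\coth(zx_j).
\end{equation}
The poles of this function lie in the sets $\pi\sqrt{-1}\,\bQ/x_j$. Each of these sets does contain a pole, since at $z=\pi\sqrt{-1}\,k/x_j$ with $k$ sufficiently divisible no factor vanishes.

\subsection{The upper bound for $\#^gS^2\times S^2$}

Here $n=2$ and $\chi=2g+2$. If $y$ is not simple then its weights are $(x,0)$, and $\cL(z)=\ell(z^2p_1)$ in $A_y$. So $F_y$ is meromorphic, with poles only in $\pi\sqrt{-1}\,\bQ/x$, and with none if $x=0$.

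The image of $\phi$ lies in the field generated by all the weights. By Lemma \ref{lem:Points} we need only check this for the sum of the numbers $\epsilon_y(p_1^i)$ over the non-simple $y$. Every Taylor coefficient of $\ell$ is non-zero, so $\epsilon(\cL_i)=0$ expresses this sum in terms of the weights of the simple points.

The poles of \eqref{eq:Simple} must cancel in $\sum_yF_y$. So each $\bQ$-line spanned by a non-zero weight contains either the weight of a non-simple point, or weights of two different simple points. A simple point has two weights and a non-simple point has at most one non-zero weight, so there are at most as many lines as points. The image of $\phi$ therefore has transcendence degree at most $\chi$. This proves (ii).

\subsection{The upper bound for $S^{2a}\times S^{2b}$}

Dividing the connected graded ring $R^*(N,\star)$ by the $n$ homogeneous elements $p_1,\ldots,p_{n-1},e$ lowers its Krull dimension by at most $n$. We may therefore assume that $\phi$ kills these elements, and must show that its image has transcendence degree at most $n-s$.

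By Lemma \ref{lem:Points} the algebra $A$ has dimension at most $4$, and has a non-simple factor $A_0$ in which all the $p_i$ are nilpotent. In particular $F_0$ is a polynomial. By Remark \ref{rem:Sharp} (i) we have $p_i=0$ in $A$ for $i \leq s$. There are three cases.

\vspace{1ex}
\noindent\emph{Case 1: $A=A_0$.} The relations $\epsilon(\cL_i)=0$ express $\epsilon(1)$ and the $\epsilon(p_i)$ in terms of the values of $\epsilon$ on products of at least two Pontrjagin classes, so we need only consider those values. If $\dim A=2$ they vanish. If $\dim A=3$ then $A=\bC[\xi]/(\xi^3)$ with $\epsilon(\xi^2)=1$, and they are polynomials in the $n-s-1$ coefficients of $\xi$ in $p_{s+1},\ldots,p_{n-1}$.

Suppose $\dim A=4$. The maximal ideal modulo the socle has a basis $\xi,\eta$ with $\epsilon(\xi^2)=\epsilon(\eta^2)=0$ and $\epsilon(\xi\eta)=1$. Either the cube of the maximal ideal is zero, or we can arrange that $\eta=\xi^2$. Write $p_i \equiv f_i\xi+g_i\eta$ modulo the socle. Then $\epsilon(p_ip_j)=f_ig_j+f_jg_i$, and the values of $\epsilon$ on longer monomials lie in $\bQ[f]$.

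If all the $f_i$ vanish there is nothing to prove. Otherwise let $i_0$ be the largest index with $f_{i_0} \neq 0$. For $n-i_0 \leq j<n$ we have $p_{i_0+j}=0$ in $A$, and the coefficient of $p_{i_0}p_j$ in $\cL_{i_0+j}$ is non-zero \cite[Corollary 3]{BB}. So $\epsilon(\cL_{i_0+j})=0$ expresses $g_j$ rationally in terms of the $f_i$ and the $g_{j'}$ with $j'>j$. This leaves the $f_i$ with $s<i \leq i_0$ and the $g_j$ with $j<n-i_0$, which are $n-s-1$ parameters.

\vspace{1ex}
\noindent\emph{Case 2: $A$ has a simple point.} The poles of \eqref{eq:Simple} must cancel, so there are two simple points, their weights span the same $\bQ$-lines, and $\dim A_0=2$. The weights generate a field of transcendence degree at most $n-s$, because $p_1,\ldots,p_s$ vanish. The numbers $\epsilon_0(1)$ and $\epsilon_0(p_i)$ lie in this field by the relations $\epsilon(\cL_i)=0$, and $\epsilon_0$ vanishes on longer monomials. So this field contains the image of $\phi$.

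\vspace{1ex}
\noindent\emph{Case 3: $A=A_0\times A_y$ with both factors of dimension $2$.} For polynomials $c$ in $p_1,\ldots,p_{n-1}$ we have
$$\epsilon_0(c)=\epsilon_0(1)c(0)+\delta_0c, \qquad \epsilon_y(c)=\epsilon_y(1)c(y)+\delta_yc,$$
where $\delta_0$ and $\delta_y$ are directional derivatives at the two points. The field $\Bbbk$ generated by the $p_i(y)$ has transcendence degree at most $n-s-1$. The relations $\epsilon(\cL_i)=0$ are homogeneous linear equations over $\Bbbk$ for the vector $(\epsilon_0(1),\delta_0,\epsilon_y(1),\delta_y)$. It suffices to show that their solution space has dimension at most $1$.

A solution is determined by its polynomial $F_0$. Indeed, if $F_0=0$ then $F_y=0$, the constant terms give $\epsilon_0(1)=\epsilon_y(1)=0$, and then $\delta_0=\delta_y=0$ because the $\cL_i$ generate the ring of Pontrjagin classes. We show that a non-zero $F_0$ is a scalar multiple of a power of $z$. A vector space of such polynomials has dimension at most $1$, so this will finish the proof.

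Let $Q(\lambda)=\lambda^n-p_1\lambda^{n-1}+\cdots$, whose roots at $y$ are the squares of the weights. For small $z$, differentiating the residue formula for the sum of $\log\ell(z^2\lambda)$ over the roots gives
$$\delta_y\log\cL(z)=-\sum_{Q(\lambda_0)=0}\operatorname{Res}_{\lambda=\lambda_0}\Big(\frac{\delta_yQ(\lambda)}{Q(\lambda)}\,\partial_\lambda\log\ell(z^2\lambda)\Big).$$
The root $\lambda_0=0$ contributes a polynomial in $z$. At the other roots we use that $2\lambda\partial_\lambda=z\partial_z$ on functions of $z^2\lambda$. Let $x_1,\ldots,x_h$ be the distinct non-zero weights of $y$ up to sign, with multiplicities $\mu_j$; we have $h \geq 1$ as $y \neq 0$. Dividing $F_y=-F_0$ by the value of $\cL(z)$ at $y$ gives
$$\psi(z)+\sum_{j=1}^h\psi_j(z\partial_z)\log\coth(zx_j)=-F_0(z)\prod_{j=1}^h\Big(\frac{\tanh(zx_j)}{zx_j}\Big)^{\mu_j}$$
for polynomials $\psi$ and $\psi_j$ with $\psi_j(0)=0$. If $F_0 \neq 0$ the right-hand side is not a polynomial, so some $\psi_j$ is non-zero. Among such $j$ choose one with $|x_j|$ least.

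Choose a ray in the $z$-plane, and the signs of the weights, so that all $zx_i$ have positive real part along it. Both sides have unique expansions along this ray in exponentials with Laurent polynomial coefficients. On the right every coefficient is a scalar multiple of $F_0(z)z^{-\sum\mu_i}$. On the left we use
$$\log\coth(zx)=\sum_{k \text{ odd}}\frac{2}{k}\exp(-2kxz).$$
Let $k$ be $1$ or a large prime. Then $kx_j$ is not a positive integer multiple of any other $x_i$ with $\psi_i \neq 0$, as otherwise $x_j/x_i$ would be a fraction in $(0,1)$ with denominator $k$. So the coefficient of $\exp(-2kx_jz)$ on the left is $\omega(kz)/k$, for a non-zero polynomial $\omega$ independent of $k$. Thus $\omega(z)$ and $\omega(kz)$ are both proportional to $F_0(z)z^{-\sum\mu_i}$. It follows that $\omega$, and hence $F_0$, is a scalar multiple of a power of $z$. This proves (iii). \qed

\end{document}
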